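\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\Qbar{\overline{\mathbb{Q}}}
\def\Zbar{\overline{\mathbb{Z}}}
\def\Ql{\overline{\mathbb{Q}}_\ell}
\def\Zl{\overline{\mathbb{Z}}_\ell}
\def\Fl{\overline{\mathbb{F}}_\ell}
\def\cO{\mathscr{O}}
\def\cH{\mathcal{H}}
\def\cF{\mathcal{F}}
\def\cW{\mathcal{W}}
\def\sC{\mathscr{C}}
\def\fZ{\mathfrak{Z}}
\def\fR{\mathfrak{R}}
\def\fE{\mathfrak{E}}
\def\hG{\widehat{G}}
\def\hM{\widehat{M}}
\def\LG{{}^{L}G}
\def\LM{{}^{L}M}
\def\CIF{\mathscr{C}\mathrm{IF}_G}
\def\Fr{\mathrm{Fr}}
\def\St{\mathrm{St}}
\def\ad{\mathrm{ad}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
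\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremmain}{Theorem \ref{main}}
\newtheorem*{theoremcrit}{Theorem \ref{criterion}}
\newtheorem*{theoremsupp}{Theorem \ref{support}}
\numberwithin{equation}{section}

\title[A short proof of the banal case]{Local Langlands in families:\\ A short proof of the banal case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dat, Helm, Kurinczuk and Moss proved that a semisimple Langlands correspondence for a reductive $p$-adic group interpolates in families after finitely many primes are inverted. Their proof rebuilds Bernstein's theory with integral coefficients, and in general it depends on the work of Fargues and Scholze. We give a short proof which needs neither. Its main step shows that, at a banal prime~$\ell$, an element of the Bernstein centre is $\ell$-integral as soon as its values on integral supercuspidal supports are. We deduce this from Harish-Chandra's Plancherel formula and an Euler--Poincar\'e identity on the building.
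\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Local Langlands in families}
Let $F/\QQ_p$ be a finite extension with residue field of order~$q$, and let $G$ be the group of $F$-points of a connected reductive group~$\mathbf G$. For a coefficient ring~$R$ we consider three rings: the ring $(\fR_{\LG,R})^{\hG}$ of functions on the stack of Langlands parameters, the centre $\fZ_{G,R}$ of the category of smooth $R[G]$-modules and, for $G$ quasi-split, the endomorphism ring $\fE_{G,R}$ of a Gelfand--Graev representation.

Dat, Helm, Kurinczuk and Moss \cite{Banal} conjecture that, over $\ZZ[\sqrt q^{-1}]$, the local Langlands correspondence maps the first ring to the second and identifies it with the third. This generalizes the theorem of Helm and Moss for $\GL_n$ \cite{HM}. The main theorem of \cite{Banal} establishes the conjecture away from finitely many primes for every \emph{semisimple correspondence} (Definition~\ref{corresp}). The subject of this paper is a simpler proof of that theorem.

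\subsection{The main theorem}
A prime $\ell\neq p$ is \emph{banal} if it is prime to the pro-order of every compact subgroup of~$G$. Let $N_G$ be the product of the other primes. For a multiple $D$ of $N_G$, let $R_D$ be the integral closure of $\ZZ[1/D]$ in $\QQ(\sqrt q)$. We write $\fZ^{\St}_{G,R}$ for the ring of elements of $\fZ_{G,R}$ which are constant on the fibres of the given correspondence, and $\fZ^{\ad}_{G,R}$ for the ring of elements fixed by $\mathbf G_{\ad}(F)$.

\begin{theoremmain}
Let $\sC$ be a semisimple correspondence for $G$ over $\Qbar$, let $D$ be a multiple of~$N_G$, and put $R=R_D$.
\begin{enumerate}
\item Exactly one morphism $\CIF:(\fR_{\LG,\QQ(\sqrt q)})^{\hG}\to\fZ_{G,\QQ(\sqrt q)}$ interpolates $\sC$, and it is quasi-finite.
\item It maps $(\fR_{\LG,R})^{\hG}$ into $\fZ_{G,R}$.
\item The image of $(\fR_{\LG,R})^{\hG}$ lies in $\fZ^{\St}_{G,R}$, and $\fZ^{\St}_{G,R}\subseteq\fZ^{\ad}_{G,R}$.
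\item If $G$ is quasi-split and the scheme of parameters has reduced geometric fibres at the primes not dividing $D$, then both maps
$(\fR_{\LG,R})^{\hG}\to\fZ^{\St}_{G,R}\to\fE_{G,R}$
are isomorphisms.
\end{enumerate}
\end{theoremmain}

To obtain \cite[Theorem 8.2]{Banal}, take $D=N_G$ in (2) and (3), and in (4) take the integer $M_G$ of that paper, which satisfies the reducedness hypothesis by definition. The coefficient ring is written there as $\ZZ[\sqrt q^{-1},1/D]$. This ring equals $R_D$ except for certain compact groups of odd pro-order. For those groups the statement has to be read with $R_D$, as it can otherwise fail (Remark~\ref{closure}).

\subsection{An integrality criterion}
The integral representation theory of \cite{Banal} is replaced by one statement.

\begin{theoremcrit}
Let $\ell$ be banal. If $z\in\fZ_{G,\Ql}$ takes values in $\Zl$ on all integral supercuspidal supports, then $z\in\fZ_{G,\Zl}$.
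\end{theoremcrit}

By induction, a denominator in $z$ would give a non-zero central cusp form modulo~$\ell$. A trace computation on the building shows that such a form is not nilpotent. A limit of powers of its lift then cuts out an integral representation on which $z$ is not integral. This contradicts the following.

\begin{theoremsupp}
Let $\ell$ be banal. The supercuspidal support of an integral irreducible $\Ql$-representation of $G$ is integral.
\end{theoremsupp}

This is known for all $\ell\ne p$ \cite[Corollary 1.6]{Finiteness} as a consequence of the work of Fargues and Scholze \cite{FS}. For banal $\ell$ we prove it directly: a zero of Harish-Chandra's $j$-function which was not an $\ell$-adic unit would put $\ell$ in the denominator of a formal degree.

\subsection{Proof of the main theorem}
Over $\Qbar$ the theorem follows from results of Bernstein and of Bushnell and Henniart. It remains to compare integral structures, and we do so by evaluating at points. Integrality in the centre can be tested at integral points by Theorem~\ref{criterion}. The same is true on the scheme of parameters, because it is flat with reduced fibres. The correspondence matches the integral points on the two sides. Finally, an integral endomorphism of the Gelfand--Graev representation is integral at these points, because the associated Whittaker functions are $\ell$-adically bounded.

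\subsection{Connections}
The only earlier proof we know of is that of \cite{Banal}. It uses integral second adjointness, which in general rests on \cite{FS}. It also uses projectivity and lifting of modular cuspidal representations, integral progenerators and their centres, projectivity and descent of integral Gelfand--Graev representations, an integral Bushnell--Henniart isomorphism, and the integral structure of the quotient of the scheme of parameters. None of these is used here, nor is any result of \cite{Banal}, \cite{Finiteness} or \cite{FS}. We do not reprove those intermediate results, and we have nothing to add to the separate verification in \cite{Banal} of the axioms for classical groups.

Several ideas are borrowed. The formulation, the strategy of working one prime at a time, and the arguments for Lemma~\ref{frobenius} and Proposition~\ref{morphism}(2) come from \cite{Banal}. The interpolation in characteristic zero is due to Haines \cite[\S5.5]{Haines}. Lemma~\ref{degree} is known from Schneider--Stuhler \cite[III.4]{SS}, and Lemma~\ref{cusp} is a trace version of Meyer's proof \cite{Meyer} of Vign\'eras' projectivity theorem \cite{Vig97}. The relation between residues and formal degrees in Lemma~\ref{residues} is a case of a theorem of Heiermann \cite{Heiermann}. The study of integrality through $\ell$-adic sizes of exponents and intertwining operators goes back to Dat \cite{Dat05}, and the limit of powers in Section~\ref{centre} is Hida's ordinary projector. The proofs of Theorems~\ref{support} and~\ref{criterion} from these ingredients appear to be new.

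\section{Notation}\label{notation}

We take $\Qbar\subset\CC$ and $\sqrt q>0$. Given a prime $\ell\ne p$ and an embedding $\Qbar\hookrightarrow\Ql$, we extend the embedding to an isomorphism $\CC\simeq\Ql$. This field then carries two absolute values, $|\cdot|_\infty$ and $|\cdot|_\ell$. All coefficient rings contain $1/p$ and all representations are smooth.

For a parabolic subgroup $P=MN$ with opposite $\bar P=M\bar N$, we write $i_P$ and $r_P$ for the normalized parabolic functors. Let $Z_M$ be the centre of $M$, let $A_M$ be its maximal split torus, and let $W(M)$ be the normalizer of $M$ in $G$ modulo~$M$. Let $M^\circ$ be the group generated by the compact subgroups of $M$, and $\Psi_M$ the torus of characters of the lattice $M/M^\circ$.

The letter $K$ denotes an open pro-$p$ subgroup of $G$, and Haar measures give open pro-$p$ subgroups volumes in $p^{\ZZ}$. We write $\cH_R=C_c^\infty(G,R)$ for the Hecke algebra and $e_K$ for the idempotent of~$K$. Group elements are identified with Dirac measures.

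\subsection{The Bernstein centre}
The ring $\fZ_{G,R}$ is the inverse limit of the centres of the algebras $e_K\cH_Re_K$ \cite[\S1]{BD}. So for $R\subseteq\CC$ we have
\begin{equation}\label{values}
\fZ_{G,R}=\{z\in\fZ_{G,\CC}: ze_K\in\cH_R\text{ for all }K\}.
\end{equation}
By \cite[2.13]{BD}, $\fZ_{G,\CC}$ is the ring of regular functions on the variety $X$ of supercuspidal supports. Each component $X_{[M,\rho]}$ of $X$ is a quotient of $\Psi_M$ by a finite group, via $\chi\mapsto(M,\rho\chi)$. We may take $\rho$ to be \emph{normalized}, meaning that its central character $\omega_\rho$ has finite order. Then $\rho$ is defined over $\Qbar$ \cite[II.4.9]{Vig96}. Hence so is $X$, and taking $\mathrm{Aut}(\CC/\Qbar)$-invariants gives $\fZ_{G,\Qbar}=\cO(X)$.

An element $z\in\fZ_{G,\CC}$, viewed as a function on supercuspidal supports for $M$, defines $z_M\in\fZ_{M,\CC}$. For every $V$, the endomorphism of $r_PV$ induced by $z$ is $z_M$ \cite[2.4]{BDK}.

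\subsection{Jacquet's lemma}\label{jacquet}
We use the following form of it \cite[V.5, VI.6]{Renard}. Suppose that $K=K_{\bar N}K_MK_N$ has an Iwahori decomposition. Call $m\in M$ \emph{positive} if $mK_Nm^{-1}\subseteq K_N$ and $m^{-1}K_{\bar N}m\subseteq K_{\bar N}$. There are arbitrarily small such $K$ for which $a\in A_M$ is positive whenever $\val\alpha(a)\geq0$ for all roots $\alpha$ in $N$, and we use only these. For positive $m\in M$ and $a\in A_M$, the elements $e_Kme_K$ and $e_Kae_K$ commute and have product $e_Kmae_K$.

If $\pi$ is an admissible complex representation, the projection $\pi^K\to(r_P\pi)^{K_M}$ is surjective. It carries $e_Kme_K$ to $\delta_P^{1/2}(m)e_{K_M}me_{K_M}$ for positive $m$. If $\val\alpha(a)>0$ for all roots $\alpha$ in $N$, then $e_Kae_K$ is nilpotent on its kernel.

\subsection{Integral representations}
We call an irreducible $\Ql$-representation $\pi$ \emph{integral} if some non-zero matrix coefficient is bounded for $|\cdot|_\ell$. Then all matrix coefficients are bounded, and $\|v\|=\sup_g|\langle gv,v^\vee\rangle|_\ell$ is an invariant norm for any $v^\vee\neq0$. So elements of $\cH_{\Zl}$ act on $\pi$ with eigenvalues in~$\Zl$. A supercuspidal $\rho$ of $M$ has coefficients of compact support modulo $Z_M$, so it is integral if and only if $|\omega_\rho|_\ell=1$. In that case we call the point $(M,\rho)$ of $X(\Ql)$ integral.

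\section{Formal degrees and cusp forms}

Fix an integer $r\ge0$. For a facet $\cF$ of the reduced Bruhat--Tits building, let $e_\cF$ be the idempotent of the Moy--Prasad group $G_{\cF,r+}$, so that $e_{g\cF}=ge_\cF g^{-1}$. Fix a vertex $o$. The finite convex subcomplexes $\Sigma$ containing $o$ form a directed system which exhausts the building, and each satisfies
\begin{equation}\label{euler}
\sum_{\cF\subseteq\Sigma}(-1)^{\dim\cF}e_\cF\, e_o=e_o\qquad\text{in }\cH_{\ZZ[1/p]}.
\end{equation}
This combinatorial identity is due to Meyer and Solleveld \cite{MS}; for the present form see \cite[1.5--1.7]{BKV}. Any given smooth vector is fixed by $e_o$ once $r$ is large.

The group $G^\circ$ has finitely many orbits of facets. The stabilizer $G_\cF$ of a facet in $G^\circ$ is compact open, so $\vol(G_\cF)$ is a unit of $\ZZ[1/N_G]$.

\begin{lemma}\label{degree}
If $\mathbf G$ is semisimple, the formal degree $d(\pi)$ of every complex discrete series representation $\pi$ lies in $\ZZ[1/N_G]$.
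\end{lemma}

\begin{proof}
Here $G=G^\circ$. Take a unit vector $v$ with $e_ov=v$. By Schur orthogonality,
\[\sum_{\cF'\in G\cF}\langle e_{\cF'}v,v\rangle=\frac1{\vol(G_\cF)}\int_G\|e_\cF g^{-1}v\|^2dg=\frac{\dim e_\cF\pi}{\vol(G_\cF)\,d(\pi)}.\]
The terms on the left are non-negative. We may therefore apply \eqref{euler} to $v$, pair with $v$, and let $\Sigma$ grow. This gives $d(\pi)=\sum_{\cF\bmod G}(-1)^{\dim\cF}\dim(e_\cF\pi)/\vol(G_\cF)$.
\end{proof}

The \emph{constant terms} of $f\in\cH_R$ are the functions $f_N(g)=\int_Nf(ng)\,dn$, for the proper parabolic subgroups $P=MN$. The map $f\mapsto f_N$ identifies the $N$-coinvariants of $\cH_R$ under left translation with $C_c^\infty(N\backslash G,R)$. Call $f$ a \emph{cusp form} if its constant terms vanish. Over any field of characteristic different from $p$, Harish-Chandra's argument with the Cartan decomposition \cite[II.2.7]{Vig96} shows that, for a cusp form $f$ and any $K$,
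\begin{equation}\label{compact}
\text{the map }g\mapsto e_K\,g\,f\text{ has compact support modulo }Z_G.
\end{equation}

\begin{lemma}\label{cusp}
Let $k$ be a field of banal characteristic, and let $f\in\cH_k$ be a cusp form supported in~$G^\circ$. If $f$ is nilpotent, then $f(1)=0$.
\end{lemma}

\begin{proof}
Choose $r$ with $e_of=f$. For each facet $\cF$, consider the nilpotent operator $h\mapsto e_\cF hf$ on $C_c^\infty(G^\circ,k)$. Its integral kernel $(g',g)\mapsto(e_\cF gf)(g')$ is locally constant, and it has compact support in $G^\circ\times G^\circ$ by \eqref{compact}. So the operator has finite rank, and its trace is
\[0=\int_{G^\circ}(e_\cF gf)(g)\,dg=\int_{G^\circ}(e_{g^{-1}\cF}f)(1)\,dg=\vol(G_\cF)\sum_{\cF'\in G^\circ\cF}(e_{\cF'}f)(1).\]
The last sum has finitely many non-zero terms, and $\vol(G_\cF)\in k^\times$. Summing over the orbits of facets and using \eqref{euler}, we find $f(1)=\sum_{\cF}(-1)^{\dim\cF}(e_\cF f)(1)=0$.
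\end{proof}

\section{Integrality of supercuspidal supports}

In this section $\ell$ is banal and we identify $\CC$ with $\Ql$.

\subsection{Corank one}
Suppose in this subsection that $\mathbf G$ is semisimple and that $P=MN$ is a maximal proper parabolic subgroup. Choose the isomorphism $v:M/M^\circ\to\ZZ$ which is positive on the elements of $A_M$ contracting $N$. Fix a normalized supercuspidal representation $\tau$ of $M$, and put $\tau_y=\tau\otimes y^{v}$ for $y\in\CC^\times$. If $\tau$ has exactly $t$ unramified self-twists, then $x=y^t$ is a coordinate on the set of isomorphism classes of the~$\tau_y$.

Choose measures with $dg=d\bar n\,dm\,dn$ near $1$. We recall Harish-Chandra's results from \cite[IV.1, IV.3, V.2.1, VIII.1]{Wald}.
\begin{enumerate}[(a)]
\item The standard intertwining operators $J:i_P\tau_y\to i_{\bar P}\tau_y$ and $J':i_{\bar P}\tau_y\to i_P\tau_y$ are rational in~$y$. They are regular unless the character of $A_M$ on $\tau_y$ is fixed by a non-trivial element of $W(M)$. Such an element inverts $A_M$, so all poles are roots of unity.
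\item Both $JJ'$ and $J'J$ are multiplication by a non-zero rational function $j(x)$. On the circle $|x|_\infty=1$, the function $j^{-1}$ is regular and non-negative.
\item (\emph{Plancherel formula}) Let $\nu_M$ be the Plancherel measure of $M$. For $h\in\cH_\CC$,
\[h(1)=\sum_{\pi}d(\pi)\tr\pi(h)+\frac1{|W(M)|}\int\tr(i_P\omega)(h)\,j(\omega)^{-1}d\nu_M(\omega)+\cdots.\]
Here $\pi$ and $\omega$ run over the discrete series of $G$ and of $M$, and only finitely many $\pi$ have vectors fixed by a given $K$. The omitted terms are the analogous integrals for the other conjugacy classes of proper Levi subgroups. The measure $j^{-1}\nu_M$ is $W(M)$-invariant. On the circle of unitary $\tau_y$ we have $d\nu_M=\nu\,dx/(2\pi ix)$ for a constant $\nu>0$.
\end{enumerate}
The constant $\gamma(G|M)$ of \cite{Wald} is absorbed by our choice of $dg$. Put
\[\Omega=\frac{\nu\,dx}{x\,j(x)}.\]

\begin{lemma}\label{residues}
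The poles of $\Omega$ in $\CC^\times$ are simple, with residues in $\ZZ[1/N_G]$. The function $j$ is regular at $0$ and at $\infty$.
\end{lemma}

\begin{proof}
Choose $a\in A_M$ with $v(a)>0$ and $\omega_\tau(a)=1$. It acts on $\tau_y$ by $x^s$ for some integer $s>0$. For $0\le n<s$ choose $\phi_n\in C_c^\infty(M)$ whose trace is $x^n$ on $\tau_y$ and zero on all other irreducible representations \cite{BDK}. The rule $\phi_{n+s}=a\phi_n$ extends this to all $n\ge0$. Choose $K$ as in \S\ref{jacquet} such that every $\phi_n$ is bi-invariant under $K_M$, and put
\[h_n=\int_M\phi_n(m)\,\delta_P^{-1/2}(m)\,e_Kme_K\,dm.\]

For large $n$, the support of $\phi_n$ misses $K$, and the supports of $\phi_{n-s}$ and $\phi_n$ consist of positive elements. Thus $h_n(1)=0$, and $h_n$ is a multiple of the product of the commuting elements $h_{n-s}$ and $e_Kae_K$. For any admissible $\pi$, the operator $h_n$ is therefore nilpotent on the kernel of $\pi^K\to(r_P\pi)^{K_M}$, and so
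\[\tr\pi(h_n)=\tr(r_P\pi)(\phi_n).\]

Apply (c) to $h_n$. Only representations whose supercuspidal support is some $(M,\tau_y)$ contribute. As $M$ is maximal, the omitted terms vanish. For supercuspidal $\omega$, the constituents of $r_Pi_P\omega$ are the $w\omega$ with $w\in W(M)$, which cancels the factor $|W(M)|^{-1}$. We obtain, for all large $n$,
\[0=\sum_{b\in\CC^\times}d_b\,b^n+\frac1{2\pi i}\oint_{|x|_\infty=1}x^n\,\Omega.\]
Here $d_b$ is the sum of the $d(\pi)$, each counted with the multiplicity in $r_P\pi$ of the representation with coordinate $x=b$. The $d_b$ are non-negative, almost all zero, and lie in $\ZZ[1/N_G]$ by Lemma~\ref{degree}.

For large $n$ the form $x^n\Omega$ is regular at $0$. A pole of $\Omega$ of order $m$ at $b\neq0$ inside the circle contributes $b^n$ times a polynomial in $n$ of degree $m-1$. The sequences $n^ib^n$ are linearly independent, so these poles are simple and $\Res_b\Omega=-d_b$. Consequently
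\[\Res_0\Omega=\frac1{2\pi i}\oint_{|x|_\infty=1}\Omega+\sum_{0<|b|_\infty<1}d_b>0\]
by (b). Thus $\Omega$ has a pole at $0$, which means that $j$ is regular there. Exchanging $P$ with $\bar P$ replaces $x$ by $x^{-1}$ and gives the statements outside the circle.
\end{proof}

\begin{lemma}\label{jintegral}
We have $\nu^{-1}\in\Zl$, and $(1-x^m)^m j(x)\in\Zl[x^{\pm1}]$ for some $m\geq1$.
\end{lemma}

\begin{proof}
A matrix coefficient of $\tau^\vee$ has compact support on $M^\circ$. After translating and scaling a non-zero such restriction, we get a $\Zl$-valued function $\phi$ on $M^\circ$ with $\phi(1)=1$. It kills all irreducible representations of $M$ other than the $\tau_y$, and it has the same trace on all of these. The Plancherel formula for $M$ gives $1=\nu\tr\tau(\phi)$, and $\tr\tau(\phi)\in\Zl$ because $\tau$ is integral.

Realize $i_P\tau_y$ and $i_{\bar P}\tau_y$ in spaces of $\tau$-valued functions on a special maximal compact subgroup $K_0$ with $G=PK_0=\bar PK_0$. Give these spaces the supremum norms defined by an invariant $\ell$-adic norm on $\tau$. Write $\bar n\in Nm(\bar n)k(\bar n)$ with $m(\bar n)\in M$ and $k(\bar n)\in K_0$. In the domain of convergence,
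\[(Jf)(k)=\int_{\bar N}y^{v(m(\bar n))}\,(\delta_P^{1/2}\tau)(m(\bar n))\,f(k(\bar n)k)\,d\bar n.\]
The function $v(m(\bar n))$ is bounded on one side and has compact open fibres. Integrating over each fibre, we see that the Laurent expansion of $J$ at one of $y=0$ and $y=\infty$ has coefficients of norm at most $1$. The same holds for $J'$.

Now restrict to a non-zero space of $K$-fixed vectors. By (a), for some $m'$ both $(1-x^{m'})^{m'}J$ and $(1-x^{m'})^{m'}J'$ are Laurent polynomials in $y$. Their coefficients still have norm at most $1$. Composing them proves the claim with $m=2m'$.
\end{proof}

\begin{proposition}\label{corankone}
If $\tau_y$ is not integral, then $J:i_P\tau_y\to i_{\bar P}\tau_y$ is regular and bijective.
\end{proposition}

\begin{proof}
We have $|y|_\ell\ne1$, so $J$ and $J'$ are regular at $y$. We must show that $j(b)\ne0$ for $b=y^t$. By symmetry, suppose that $|b|_\ell<1$. As $j$ is regular at $0$, Lemma~\ref{jintegral} gives $j\in\Zl[x,(1-x^m)^{-1}]$, and so $|j'(b)|_\ell\le1$. If $j(b)=0$, then $b$ is a simple pole of $\Omega$ and
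\[|\Res_b\Omega|_\ell=\left|\frac{\nu}{b\,j'(b)}\right|_\ell>1.\]
But this residue lies in $\ZZ[1/N_G]\subseteq\Zl$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{support}
Let $\ell$ be banal. The supercuspidal support of an integral irreducible $\Ql$-representation $\pi$ of $G$ is integral.
\end{theorem}

\begin{proof}
Embed $\pi$ in $i_P\rho$ with $\rho$ supercuspidal. Identify $\mathfrak a=X_*(A_M)\otimes\mathbb R$ with its dual by a Weyl-invariant inner product. Define $\xi\in\mathfrak a$ by $\log|\omega_\rho(a)|_\ell=(\xi,\val a)$ for $a\in A_M$. We must show that $\xi=0$. Among the parabolic subgroups $P$ with Levi factor $M$ such that $\pi$ embeds in $i_P\rho$, choose one having as few roots $\alpha$ with $(\xi,\alpha)<0$ as possible.

Suppose that a simple root $\alpha$ of $P$ has $(\xi,\alpha)<0$. Let $L\supset M$ be the Levi subgroup attached to $\alpha$, let $L'$ be the group of points of its derived group, and let $P'$ be adjacent to $P$ along $\alpha$. The prime $\ell$ is banal for $L'$. The cocharacters of $A_{M\cap L'}$ span the line $\mathbb R\alpha$. So the restriction of $\rho$ to $M\cap L'$ is a finite direct sum of non-integral irreducible supercuspidal representations. The standard operator $i^L_{P\cap L}\rho\to i^L_{P'\cap L}\rho$ restricts on $L'$ to the sum of the operators for these summands, since it is defined by the same integral. It is therefore an isomorphism by Proposition~\ref{corankone}. Induction in stages gives $i_P\rho\simeq i_{P'}\rho$, contrary to the choice of $P$.

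Hence $\xi$ lies in the closed chamber of $P$. On the other hand, $\rho$ is a quotient of $r_P\pi$. By \S\ref{jacquet}, for small $K$ and positive $a\in A_M$, the number $\delta_P^{1/2}(a)\omega_\rho(a)$ is an eigenvalue of $e_Kae_K$ on $\pi$. It thus lies in $\Zl$. So $(\xi,\cdot)\le0$ on the closed chamber, and in particular $(\xi,\xi)\le0$.
\end{proof}

\section{The integral centre}\label{centre}

\begin{theorem}\label{criterion}
Let $\ell$ be banal. If $z\in\fZ_{G,\Ql}$ takes values in $\Zl$ on all integral supercuspidal supports, then $z\in\fZ_{G,\Zl}$.
\end{theorem}

\begin{proof}
We argue by induction on the semisimple $F$-rank. By \eqref{values}, we must show that $f=ze_K$ is $\Zl$-valued for every $K$. Suppose that it is not.

\emph{We first extract a cusp form modulo $\ell$.}
For a proper parabolic subgroup $P=MN$, the element $z_M$ satisfies the hypothesis for $M$. So it lies in $\fZ_{M,\Zl}$, and it preserves the $\Zl[M]$-submodule $C_c^\infty(N\backslash G,\Zl)$ of $r_P\cH_{\Ql}$. Hence the constant terms $f_N=z_M\cdot(e_K)_N$ are $\Zl$-valued.

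Write $f=\sum_\gamma f_\gamma$ with $f_\gamma$ supported on the coset $\gamma\in G/G^\circ$. The algebra $e_K\cH_{\Ql}e_K$ is graded by the abelian group $G/G^\circ$, so each $f_\gamma$ is central in it. Each $f_\gamma$ has $\Zl$-valued constant terms, because $N\subseteq G^\circ$. Let $\pi$ be irreducible and integral with $\pi^K\neq0$, and let $f_\gamma(\pi)$ be the scalar by which $f_\gamma$ acts on $\pi^K$. For every character $\chi$ of $G/G^\circ$ of finite order, Theorem~\ref{support} and the hypothesis give
\[\sum_\gamma\chi(\gamma)f_\gamma(\pi)=z(\pi\chi)\in\Zl.\]
Fourier inversion over the characters of order dividing a large power of $p$ shows that $f_\gamma(\pi)\in\Zl$.

Choose $\gamma$ such that $f_\gamma$ is not $\Zl$-valued. Its values lie in a finite extension of $\QQ_\ell$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $k$. For a suitable $s\ge1$, the function $u=\varpi^sf_\gamma$ is $\cO$-valued with non-zero reduction $\bar u\in\cH_k$. Then $\bar u$ is a cusp form, and
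\begin{equation}\label{small}
|u(\pi)|_\ell<1\quad\text{for all integral irreducible $\pi$ with $\pi^K\neq0$.}
\end{equation}

\emph{The element $\bar u$ is not nilpotent.}
Pick $g$ with $\bar u(g)\ne0$. The cusp form $\bar u\cdot e_Kg^{-1}e_K$ is supported in $G^\circ$ and takes the value $\bar u(g)$ at $1$. By Lemma~\ref{cusp} it is not nilpotent. Its two factors commute, so $\bar u$ is not nilpotent either.

\emph{We now construct a representation contradicting \eqref{small}.}
Choose a discrete torsion-free cocompact subgroup $\Lambda$ of $Z_G$. Let $B=\cO[K\backslash G/K\Lambda]$ be the Hecke algebra of $G/\Lambda$, a quotient of $e_K\cH_{\cO}e_K$. Each power of $\bar u$ is supported on a single coset of $G^\circ$, and such a coset injects into $G/\Lambda$. So $u$ is not nilpotent in $B/\varpi B$.

By \eqref{compact}, the ideal $Bu$ has finite image in $B/\varpi B$. Thus $Bu$ lies in the sum of $\varpi B$ and a finitely generated $\cO$-module. By induction, $Bu^n$ lies in the sum of $\varpi^nB$ and a finitely generated $\cO$-module. The powers of $u$ therefore form a finite semigroup in each $B/\varpi^nB$. It follows that $u^{n!}$ converges to a non-zero central idempotent $\varepsilon$ in the $\varpi$-adic completion $\widehat B$.

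The module $V=\widehat B\varepsilon$ is complete and torsion-free. Its reduction $V/\varpi V$ lies in the image of $Bu$, so it is finite. Hence $V$ is a non-zero free $\cO$-module of finite rank, and $u$ acts invertibly on it. A simple $e_K\cH_{\Ql}e_K$-submodule of $V\otimes_{\cO}\Ql$ has the form $\pi^K$ with $\pi$ irreducible. All the operators $e_Kge_K$ preserve $V$, so $\pi$ is integral. But $u(\pi)$ is a unit.
\end{proof}

\begin{remark}
The theorem applies to the idempotents of $\fZ_{G,\Qbar}$, so the Bernstein decomposition holds over $\Zbar[1/N_G]$. This was first proved in \cite[\S4]{Banal}.
\end{remark}

\section{Gelfand--Graev representations}

In this section $G$ is quasi-split. Let $U$ be the unipotent radical of a Borel subgroup with maximal torus $\mathbf T$, and let $\psi:U\to\mu_{p^\infty}$ be a non-degenerate character. For an algebra $A$ over $\ZZ[1/p,\mu_{p^\infty}]$, let $\cW_A$ be the space of $A$-valued functions in $\ind_U^G\psi$.

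A supercuspidal support is \emph{$\psi$-generic} if it has a representative $(M,\rho)$ with $M$ standard and $\rho$ generic for $\psi_M=\psi|_{U\cap M}$. These supports form a union $X^\psi$ of components of $X$. By Bushnell and Henniart \cite[2.2, 4.2, 4.3]{BH}, the centre acts on $\cW_{\Qbar}$ through an isomorphism
\begin{equation}\label{BHiso}
\cO(X^\psi)\xrightarrow{\ \sim\ }\End_{\Qbar[G]}(\cW_{\Qbar}).
\end{equation}
They work over $\CC$, and \eqref{BHiso} follows by taking $\mathrm{Aut}(\CC/\Qbar)$-invariants.

\subsection{Endomorphism rings}\label{endos}
We recall the definition of $\fE_{G,R}$ from \cite[\S5.3]{Banal}, for $R=R_D$. Given $\sigma\in\Gal(\Qbar/\QQ)$, let $t_\sigma\in\mathbf T_{\ad}(F)$ be the unique element with $\sigma\circ\psi\circ\Ad(t_\sigma)=\psi$. The operators $T_\sigma w=\sigma\circ w\circ\Ad(t_\sigma)$ define a semilinear Galois action on $\cW_{\Qbar}$. By transport of structure,
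\begin{equation}\label{equivariance}
T_\sigma\, z\,T_\sigma^{-1}=\sigma(z)\ \text{ on }\cW_{\Qbar},\qquad\text{for }z\in\fZ^{\ad}_{G,\Qbar}.
\end{equation}

Smooth $\ZZ[1/p][G]$-modules decompose by depth, and each factor has a finitely generated projective generator \cite[Appendice A]{Dat09}. Let $\fE_{G,n}$ be the ring of endomorphisms of the $n$-th depth summand of $\cW_{\ZZ[1/p,\mu_{p^\infty}]}$ which commute with all $T_\sigma$. By definition,
\[\fE_{G,R}=\prod_n\fE_{G,n}\otimes_{\ZZ[1/p]}R.\]
An element $z$ of the $n$-th factor of the centre is determined by a single $ze_K$. Expanding in a basis of $R$ over $\ZZ[1/D]$ and clearing denominators gives $\fZ^{\ad}_{G,R}=\prod_n\fZ^{\ad}_{G,\ZZ[1/p],n}\otimes R$. With \eqref{equivariance}, this defines the natural map $\fZ^{\ad}_{G,R}\to\fE_{G,R}$.

Vectors which are fixed by a semilinear Galois action and independent over $\QQ$ are independent over $\Qbar$. So $\fE_{G,R}$ is a subring of $\End_{\Qbar[G]}(\cW_{\Qbar})$, and the natural map is the action of the centre. By construction, the elements of $\fE_{G,R}$ preserve $\cW_{\Zbar[1/D]}$ and commute with $T_\sigma$ whenever $\sigma$ fixes $\sqrt q$. We need nothing more about this ring.

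\subsection{Bounded Whittaker functions}

\begin{lemma}\label{whittaker}
Let $\ell\neq p$. If $z\in\fZ_{G,\Ql}$ preserves $\cW_{\Zl}$, then $z$ takes values in $\Zl$ at all integral points of $X^\psi$.
\end{lemma}

\begin{proof}
Let $P=MN$ be standard, and let $\rho$ be an integral $\psi_M$-generic supercuspidal representation of $M$. Over $\CC$ a twist of $\rho$ is unitary, so $\rho^\vee$ has a non-zero $\psi_M^{-1}$-Whittaker functional $\theta_M$. The Whittaker functions of $\rho^\vee$ have compact support modulo $Z_M(U\cap M)$ \cite[\S6]{CS}, so they are bounded for $|\cdot|_\ell$. Hence $\|f\|=\sup_g|\theta_M(f(g))|_\ell$ is finite and $G$-invariant on $V=i_{\bar P}\rho^\vee$.

Let $V_0\subseteq V$ consist of the functions supported in $\bar PN$. We use Rodier's theorem in the form of \cite[\S\S1--2]{CS}. It says that every $f\in V$ is carried into $V_0$ by averaging against $\psi$ over a large compact open subgroup of $U$, and that
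\[\theta(f)=\int_N\theta_M(f(n))\,\psi(n)\,dn\qquad(f\in V_0)\]
extends to a non-zero $\psi^{-1}$-Whittaker functional on $V$. Both the average and the integral are finite sums with coefficients in $\ZZ[1/p,\mu_{p^\infty}]$. So $|\theta(f)|_\ell\le\|f\|$ for all $f\in V$.

Fix $f$ with $\theta(f)\ne0$. The linear form $L(w)=\int_{U\backslash G}w(g)\theta(gf)\,dg$ is then non-zero and bounded on $\cW_{\Zl}$. It factors through a $G$-map $\cW_{\Ql}\to V^\vee=i_{\bar P}\rho$, so $L(z^nw)=z(M,\rho)^nL(w)$ for all $n$. Therefore $|z(M,\rho)|_\ell\le1$.
\end{proof}

\section{Langlands parameters}

\subsection{Moduli of Langlands parameters}\label{moduli}
We use a finite form of the $L$-group $\LG$, and fix a Frobenius element $\Fr\in W_F$. A \emph{semisimple parameter} is an $L$-homomorphism $W_F\to\LG(\Qbar)$ with open kernel and semisimple values. If $s\in\hG$ centralizes a parameter $\phi$, we write $\phi_s$ for the parameter which agrees with $\phi$ on inertia and sends $\Fr$ to $s\phi(\Fr)$.

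The scheme of parameters $\underline Z^1(W_F^0,\hG)$ of \cite{Moduli} is an increasing union of open and closed affine subschemes $\Spec\fR^e$, and $\fR_{\LG,R}=\varprojlim_e(\fR^e\otimes R)$. Let $Y=\bigcup_e\Spec(\fR^e\otimes\Qbar)^{\hG}$, so that $\cO(Y)=(\fR_{\LG,\Qbar})^{\hG}$. We need two facts.
\begin{enumerate}[(i)]
\item Each $\fR^e$ is flat and finitely generated over $\ZZ[1/p]$ \cite[Theorem 4.1]{Moduli}.
\item The $\Qbar$-points of $Y$ are the conjugacy classes of semisimple parameters. Each connected component of $Y$ is irreducible and normal. It is the image of a map $s\mapsto\phi_s$, where $s$ runs over a torus $S\subseteq\hG$ centralizing a parameter $\phi$ \cite[Theorem 1.7, \S6.3]{Moduli}. (In the notation of that theorem, $S$ is the identity component of the group of fixed points of $\beta$ in $\hat T_\phi$.)
\end{enumerate}

For a Levi subgroup $M$, let $S_M$ be the identity component of $Z(\hM)^{W_F}$. The Kottwitz isomorphism gives an isogeny $S_M\to\Psi_M$, which we write $s\mapsto\chi_s$ \cite[\S3.3]{Haines}. The map $\LM\to\widehat A_M$ dual to $A_M\subseteq M$ restricts to an isogeny on $S_M$.

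\subsection{Semisimple correspondences}
We list the axioms of \cite[Definition 6.19]{Banal} in the form, sometimes weaker, in which we use them.

\begin{definition}\label{corresp}
A \emph{semisimple correspondence} $\sC$ consists of a map $\sC_M$, for each Levi subgroup~$M$, from supercuspidal supports for $M$ over $\Qbar$ to classes of semisimple parameters for $M$. For every supercuspidal representation $\rho$ of $M$ and every $\phi\in\sC_M(M,\rho)$, we require the following.
\begin{enumerate}
\item[$(\sC1)$] The fibres of $\sC_G$ are finite.
\item[$(\sC2)$] We have $\phi(w)=\varphi(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$ for a parameter $\varphi:W_F\times\SL_2\to\LM$ whose centralizer in $\hM$ has identity component $S_M$.
\item[$(\sC3)$] We have $\phi_s\in\sC_M(M,\rho\chi_s)$ for all $s\in S_M(\Qbar)$.
\item[$(\sC4)$] The composite of $\phi$ with $\LM\to\widehat A_M$ is the parameter of $\omega_\rho|_{A_M}$.
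\item[$(\sC5)$] If $G$ is quasi-split, then $\sC_G$ maps $X^\psi(\Qbar)$ bijectively onto $Y(\Qbar)$.
\item[$(\sC6)$] The composite of $\phi$ with $\LM\hookrightarrow\LG$ lies in $\sC_G(M,\rho)$.
\item[$(\sC7)$] The map $\sC_G$ commutes with $\Gal(\Qbar/\QQ(\sqrt q))$.
\item[$(\sC8)$] The map $\sC_G$ is constant on $\mathbf G_{\ad}(F)$-orbits.
\end{enumerate}
\end{definition}

Fix such a correspondence, and a faithful algebraic representation $\varrho:\LG\to\SL_m$ over $\Qbar$. The coefficients of the characteristic polynomial of $\varrho(\phi(\Fr))$ are regular functions of $\phi\in Y$. We call its roots the \emph{Frobenius eigenvalues} of $\phi$.

\begin{lemma}\label{frobenius}
Let $\rho$ be normalized and $\phi\in\sC_M(M,\rho)$. Then some power of $\phi(\Fr)$ is the value at $\sqrt q$ of a cocharacter of $\hM$. For $s\in S_M$, the Frobenius eigenvalues of $\phi_s$ are $c_i\lambda_i(s)$, where each $c_i$ is a root of unity times a power of $\sqrt q$, and the characters $\lambda_i$ generate $X^*(S_M)$ as a monoid.
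\end{lemma}

\begin{proof}
Let $\varphi$ be as in $(\sC2)$. As inertia has finite image, a power of $\varphi(\Fr,1)$ lies in $\hM$ and centralizes $\varphi$. So a further power lies in $S_M$. Its image in $\widehat A_M$ has finite order by $(\sC4)$. Hence $\varphi(\Fr,1)$ has finite order, which gives the first claim. For the second, diagonalize $\varrho(\phi(\Fr))$ and $\varrho(S_M)$ simultaneously. The weights $\lambda_i$ generate the group $X^*(S_M)$, and their product is trivial.
\end{proof}

\begin{proposition}\label{morphism}
\begin{enumerate}
\item The map $\sC_G$ comes from a morphism $c:X\to Y$ which is finite on each component of $X$.
\item Let $\ell\ne p$. A point of $X(\Ql)$ is integral if and only if its image under $c$ comes from a $\Zl$-point of the scheme of parameters.
\item If $G$ is quasi-split, then $c:X^\psi\to Y$ is an isomorphism.
\end{enumerate}
\end{proposition}

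\begin{proof}
Let $\rho$ and $\phi$ be as in Lemma~\ref{frobenius}. By $(\sC3)$ and $(\sC6)$, the map $\sC_G$ sends $(M,\rho\chi_s)$ to $\phi_s$.

(1) The map $s\mapsto\phi_s$ is a morphism $S_M\to Y$. It descends to $X_{[M,\rho]}$, which is obtained from $S_M$ by two quotients by finite groups. It is finite, because the functions $c_i\lambda_i$ generate $\cO(S_M)$ and are roots of a monic polynomial over $\cO(Y)$.

(2) The point $(M,\rho\chi_s)$ is integral if and only if $s\in S_M(\Zl)$. If the class of $\phi_s$ comes from a $\Zl$-point, then its Frobenius eigenvalues are units, and $s\in S_M(\Zl)$ by Lemma~\ref{frobenius}. Conversely, if $s\in S_M(\Zl)$, the lemma shows that $\phi_s(W_F)$ lies in a compact subgroup of $\LG(E)$ for a finite extension $E/\QQ_\ell$. This subgroup fixes a rational point of the extended building of $\hG$ over $E$. After enlarging $E$, that point is a $\hG(E)$-translate of the hyperspecial point with stabilizer $\LG(\cO_E)$ (cf.\ the proof of \cite[Proposition 2.9]{Moduli}). So a conjugate of $\phi_s$ has values in $\LG(\Zl)$.

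(3) Let $Y_0$ be a component of $Y$. As $\Qbar$ is countable, we have to rule out that $Y_0(\Qbar)$ is covered by the images of infinitely many smaller components of $X^\psi$. Define the \emph{rank} of a point of $Y(\Qbar)$ to be the dimension of the span of its Frobenius eigenvalues in the $\QQ$-vector space $(\Qbar^\times/p^{\ZZ})\otimes\QQ$. By Lemma~\ref{frobenius}, points in the image of $X_{[M,\rho]}$ have rank at most $\dim X_{[M,\rho]}$.

Write $Y_0=\{\phi'_s:s\in S\}$ as in \S\ref{moduli}(ii). Choose $s\in S(\Qbar)$ whose coordinates are multiplicatively independent modulo the group generated by $p$ and the Frobenius eigenvalues of $\phi'$. Then $\phi'_s$ has rank at least $\dim S\ge\dim Y_0$. By $(\sC5)$, it lies in the image of a component $X_0$ of $X^\psi$, and so $\dim X_0\geq\dim Y_0$. The finite morphism $X_0\to Y_0$ is therefore surjective. By $(\sC5)$ again, it is bijective, and no other component of $X^\psi$ maps to $Y_0$. In characteristic zero, a finite bijective morphism from an irreducible variety to a normal one is an isomorphism.
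\end{proof}

\section{Local Langlands in families}

\subsection{Interpolating a semisimple correspondence}
A morphism $f\mapsto z_f$ from functions on parameters to the centre \emph{interpolates} $\sC$ if $z_f(x)=f(\sC_G(x))$ for all $x\in X(\Qbar)$.

\begin{theorem}\label{main}
Let $\sC$ be a semisimple correspondence for $G$ over $\Qbar$, let $D$ be a multiple of~$N_G$, and put $R=R_D$.
\begin{enumerate}
\item Exactly one morphism $\CIF:(\fR_{\LG,\QQ(\sqrt q)})^{\hG}\to\fZ_{G,\QQ(\sqrt q)}$ interpolates $\sC$, and it is quasi-finite.
\item It maps $(\fR_{\LG,R})^{\hG}$ into $\fZ_{G,R}$.
\item The image of $(\fR_{\LG,R})^{\hG}$ lies in $\fZ^{\St}_{G,R}$, and $\fZ^{\St}_{G,R}\subseteq\fZ^{\ad}_{G,R}$.
\item If $G$ is quasi-split and $\fR^e\otimes\Fl$ is reduced for all $e$ and all $\ell\nmid D$, then both maps
\[(\fR_{\LG,R})^{\hG}\longrightarrow\fZ^{\St}_{G,R}\longrightarrow\fE_{G,R}\]
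are isomorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) An element of the centre is determined by its values on $X(\Qbar)$. This gives uniqueness, over $R$ as well as over $\QQ(\sqrt q)$. The map $c^*:\cO(Y)\to\cO(X)=\fZ_{G,\Qbar}$ interpolates $\sC$, and by $(\sC7)$ it commutes with $\Gamma=\Gal(\Qbar/\QQ(\sqrt q))$. Taking invariants and using \eqref{values} gives $\CIF$. Quasi-finiteness follows from Proposition~\ref{morphism}(1) and $(\sC1)$.

(2) Let $f\in(\fR_{\LG,R})^{\hG}$ and $z=c^*f$. Take any prime $\ell\nmid D$ and any embedding $\Qbar\hookrightarrow\Ql$. By Proposition~\ref{morphism}(2), $z$ takes values in $\Zl$ on integral supports. So $z\in\fZ_{G,\Zl}$ by Theorem~\ref{criterion}. The values of each $ze_K$ thus lie in $\QQ(\sqrt q)$ and are integral at all finite places prime to $D$. Hence they lie in $R$.

(3) The function $c^*f$ is constant on the fibres of $\sC_G$. By $(\sC8)$, every such function is invariant under $\mathbf G_{\ad}(F)$.

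(4) An element of $\fZ^{\St}_{G,R}$ which kills $\cW_{\Qbar}$ vanishes on $X^\psi$ by \eqref{BHiso}, and then everywhere by $(\sC5)$. So the second map is injective, and it suffices to prove that the composite is bijective. By \eqref{BHiso} and Proposition~\ref{morphism}(3), the composite is a restriction of the isomorphism
\[\cO(Y)\xrightarrow{\ \sim\ }\cO(X^\psi)\xrightarrow{\ \sim\ }\End_{\Qbar[G]}(\cW_{\Qbar}).\]
In particular it is injective.

Let $u\in\fE_{G,R}$, and let $f\in\cO(Y)$ be its preimage. The isomorphism is $\Gamma$-equivariant by \eqref{equivariance}, and $u$ is $\Gamma$-invariant by \S\ref{endos}. So each component $f^e$ of $f$ lies in $\fR^e\otimes\QQ(\sqrt q)$. Take $\ell\nmid D$ and an embedding $\Qbar\hookrightarrow\Ql$. Since $u$ preserves $\cW_{\Zl}$, Lemma~\ref{whittaker} shows that $c^*f$ takes values in $\Zl$ at the integral points of $X^\psi$. By Proposition~\ref{morphism}(2) and (3), $f^e$ then takes values in $\Zl$ at every $\Zl$-point of $\Spec\fR^e$. Lemma~\ref{maximum} gives $f^e\in\fR^e\otimes\Zl$.

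Finally, $\QQ(\sqrt q)/R$ embeds in the direct sum of the groups $\Ql/\Zl$ over the finite places prime to~$D$. As $\fR^e$ is flat, it follows that $f^e\in\fR^e\otimes R$. By flatness again, $f^e$ is $\hG$-invariant over $R$, because it is so over $\Qbar$. Thus $f\in(\fR_{\LG,R})^{\hG}$, and the composite is surjective.
\end{proof}

\subsection{The coefficient ring}

\begin{remark}\label{closure}
We have $R_D=\ZZ[\sqrt q^{-1},1/D]$ unless $D$ is odd, $p\equiv1\bmod 4$, and $q$ is not a square. If $D$ is odd then $G$ is compact, since a non-trivial split torus contains an element of order two.

In this exceptional case the integral closure is needed. Let $G$ be the norm one torus of $\QQ_5(5^{1/3})/\QQ_5$, with volume $1$. It is a pro-$5$ group, so $N_G=5$. Choose a character $\chi$ of order $5$, and $g\in G$ with $\zeta=\chi(g)\ne1$. Modify the Langlands correspondence for $G$ by exchanging the parameters of $\chi^2$ and $\chi^{-2}$. All the axioms still hold, because $\Gal(\Qbar/\QQ(\sqrt5))$ acts on $\mu_5$ through $\pm1$.

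The Langlands pairing for tori provides an invariant function $f$ over $\ZZ[1/5]$ whose value at the usual parameter of a character $\eta$ is $\eta(g)$. For the modified correspondence, $\CIF(f)-g$ is the function $(\zeta^{-2}-\zeta^2)(\chi^{-2}-\chi^{2})$ on $G$. Its value at $g^{-1}$ is $2-\zeta-\zeta^{-1}=(5\pm\sqrt5)/2$, which is not in $\ZZ[\sqrt5^{-1}]$.
\end{remark}

\appendix
\section{An abstract lemma}

The following form of the maximum principle is standard.

\begin{lemma}\label{maximum}
Let $\ell\ne p$, and let $A$ be a flat finitely generated $\ZZ[1/p]$-algebra such that $A\otimes\Fl$ is reduced. If $f\in A\otimes\Ql$ takes values in $\Zl$ at all $\Zl$-points of $\Spec A$, then $f\in A\otimes\Zl$.
\end{lemma}

\begin{proof}
The element $f$ is defined over a finite extension of $\QQ_\ell$, with ring of integers $\cO$ and uniformizer~$\varpi$. Let $n\ge0$ be minimal with $h=\varpi^nf\in A\otimes\cO$, and suppose that $n>0$. Then $h$ is non-zero modulo~$\varpi$, hence not nilpotent modulo~$\varpi$. So $(A\otimes\cO)[1/h]$ is faithfully flat and of finite type over $\cO$. As $\cO$ is henselian, this algebra has a point in a finite faithfully flat $\cO$-algebra \cite[17.16.2, 18.5.11]{EGA}, and hence a $\Zl$-point. At that point $h$ is a unit, so $|f|_\ell>1$, a contradiction.
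\end{proof}

\end{document}
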